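\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
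\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Zo}{Z_{\mathrm{odd}}}
\newcommand{\Ze}{Z_{\mathrm{even}}}

\begin{document}

\title[Invariant Ulrich bundles on Grassmannians]
{$\GL(V)$-invariant Ulrich bundles on Grassmannians: arbitrary characteristic and reducible bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible homogeneous Ulrich bundles on $\Gr(k,n)$ in every characteristic and for every polarization. In characteristic zero we show that no finite list survives without irreducibility: every Grassmannian other than a projective space and $\Gr(1,3)$ carries families of stable homogeneous Ulrich bundles of arbitrarily large dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Ulrich bundle on a polarized variety of dimension $N$ is a vector bundle whose first $N$ negative twists have no cohomology. Eisenbud, Schreyer and Weyman \cite{ESW} asked whether such bundles always exist, and Anghel \cite{An} has recently given counterexamples. On a homogeneous variety the natural candidates are the homogeneous bundles. Costa and Mir\'o-Roig (\cite{CM}, Theorem 3.6) determined the irreducible $\GL(V)$-invariant Ulrich bundles on the Grassmannian $\Gr(k,n)$, for the Pl\"ucker embedding and in characteristic zero. Their list is finite and never empty.

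Their work has been carried over to flag varieties \cite{CCHMW}, to isotropic Grassmannians and flag varieties (\cite{Fo}, \cite{FN}) and to exceptional varieties \cite{LP}. All these classifications rest on Bott's theorem. They therefore keep its two hypotheses: the characteristic is zero and the bundle is irreducible. This leaves the following questions.

\begin{problem}\label{problem}
(a) Which irreducible invariant bundles on $\Gr(k,n)$ are Ulrich in characteristic $p>0$?

(b) In characteristic zero, is every invariant Ulrich bundle on $\Gr(k,n)$ a direct sum, or at least an iterated extension, of irreducible Ulrich bundles?
\end{problem}

We answer both. Theorem \ref{main} gives the complete list asked for in (a), for every $p$ and every polarization $\cO(d)$. It covers all bundles attached to representations of the Levi subgroup, irreducible or not. A weight of the characteristic zero list survives exactly when its Weyl module is simple, we make this condition explicit, and no new weight appears. For the Pl\"ucker embedding the whole list of \cite{CM} survives when $p\ge (k+1)(n-k)$, but the list is often empty. For instance, in characteristic $2$ it is nonempty if and only if $k+1$ or $n-k$ is a power of $2$.

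The answer to (b) is negative for every Grassmannian except the projective spaces and the quadric $\Gr(1,3)$. On each of the others we write down a stable invariant Ulrich bundle which is not irreducible (Theorem \ref{stable}). From it we obtain families of stable invariant Ulrich bundles of unbounded dimension (Theorem \ref{families}). So the classification of \cite{CM} does not extend to all homogeneous bundles, not even to the stable ones. That homogeneous bundles can have moduli is known from \cite{OR}, and reducible homogeneous Ulrich bundles in exceptional type were pointed out in \cite{LP}.

Section 2 fixes the notation and states the results that we quote. Section 3 contains the classification in arbitrary characteristic. Section 4 is devoted to reducible bundles.

\section{Preliminaries}

The ground field $K$ is algebraically closed of characteristic $p\ge0$. A sheaf is \emph{acyclic} if all its cohomology groups, including $\Hl^0$, vanish. Intervals are intervals of integers, and $0\in\NN$.

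\begin{definition}
Let $H$ be a very ample divisor on a smooth projective variety of dimension $N$. A nonzero bundle $\cE$ is \emph{Ulrich} for $H$ if $\cE(-tH)$ is acyclic for $1\le t\le N$.
\end{definition}

These are the initialized Ulrich bundles of \cite{CM}. By Serre duality, if $\cE$ is Ulrich then so is $\cE^D:=\cE^\vee\otimes\omega((N+1)H)$, where $\omega$ is the canonical bundle.

\begin{proposition}[\cite{CH}, Lemma 2.6 and Theorem 2.9]\label{CH}
In any characteristic, Ulrich bundles are semistable and they all have the same reduced Hilbert polynomial. If a nonzero proper saturated subsheaf of an Ulrich bundle has the same slope as the bundle, then it and the quotient are Ulrich bundles. A stable Ulrich bundle is slope stable.
\end{proposition}

Hence the Ulrich bundles and $0$ form an abelian category of finite length, whose simple objects are the stable Ulrich bundles.

Throughout the paper
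\[a=k+1,\qquad b=n-k,\qquad m=a+b=\dim V,\qquad N=ab.\]
The Grassmannian $G=\Gr(k,n)$ has dimension $N$ and carries the universal sequence
\[0\to\cS^\vee\to V\otimes\cO\to\cQ\to0,\]
with $\rk\cQ=a$, $\rk\cS=b$ and $\cO(1)=\det\cQ=\det\cS$. An \emph{invariant} (or homogeneous) bundle is a bundle with a $\GL(V)$-linearization. In classification statements we disregard twists of the linearization by powers of $\det V$. Invariant bundles correspond to representations of a parabolic subgroup. The \emph{irreducible} ones correspond to the simple modules of its Levi quotient $\GL_a\times\GL_b$.

We write $\Sigma^\nu$ for the Schur functor of a non-increasing sequence $\nu$, and $s_\nu$ for its character. We put $\delta_r=(r-1,\dots,1,0)$ and denote the unit vectors by $e_i$. A finite set of integers is identified with its decreasing sequence. For sets $x,y$ of $a$ and $b$ integers let
\[\Sigma(x|y)=\Sigma^\beta\cQ\otimes\Sigma^\gamma\cS^\vee,\qquad\text{where }(\beta,\gamma)=(x,y)-\delta_m .\]
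Twisting by $\cO(t)$ replaces $x$ by $x+t$. Translating $x$ and $y$ together only changes the linearization.

For $w\in\ZZ^r$, let $\Hl^i(w)$ be the $i$-th cohomology of the line bundle of weight $w-\delta_r$ on the complete flag variety of $\GL_r$. For a set $Z$ of $r$ integers we have $\Hl^0(Z)=\Sigma^{Z-\delta_r}K^r$, and we write $L(Z)$ for the simple module with the same highest weight. In every characteristic
\[\chi(w):=\sum_i(-1)^i\operatorname{ch}\Hl^i(w)=\det(z_i^{w_j})/\det(z_i^{r-j}),\]
and the equivariant Euler characteristic of $\Sigma(x|y)$ is $\chi(x,y)$ (\cite{J}, II.5). In positive characteristic the following facts replace Bott's theorem.

\begin{theorem}\label{modular}
Let $p>0$, let $Z$ be a set of $r$ integers and let $w$ be any ordering of $Z$.
\begin{itemize}
\item[(a)] If $L(Z')$ is a composition factor of $\Hl^i(w)$, then $Z'\le Z$ in the dominance order, and $Z'$ has as many elements as $Z$ in each residue class modulo $p$.
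\item[(b)] $\Hl^i(pw)\cong\mathrm{St}\otimes\Hl^i(w)^{[1]}$ and $L(pZ)\cong\mathrm{St}\otimes L(Z)^{[1]}$, where $\mathrm{St}$ is the Steinberg module and $[1]$ is the Frobenius twist.
\item[(c)] Suppose that $\Hl^0(Z)$ is simple, that $u>v$ lie in $Z$ and that $p\nmid u-v$. Then $Z$ contains all the integers of $[v,u]$ congruent to $v$ modulo $p$, or all those congruent to $u$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) is the strong linkage principle (\cite{J}, II.6.13). Part (b) consists of the theorems of Andersen--Haboush and Steinberg (\cite{J}, II.3.19 and II.3.17). Part (c) is Jantzen's simplicity criterion in type $A$ (\cite{J}, II.8.21), applied to the root joining $u$ and $v$.
\end{proof}

In Section 4 we also need a special case of a theorem of Molev on Yangian modules.

\begin{theorem}[\cite{Mo}, Theorem 1.1]\label{molev}
Let $p=0$ and let $\mu,\lambda$ be partitions with at most $m$ parts which differ in one entry. Let $E_{ij}$ be the standard basis of $\mathfrak{gl}(V)$. Then no nonzero proper subspace of $\Sigma^\mu V\otimes\Sigma^\lambda V$ is stable under $\mathfrak{gl}(V)$ and under all the operators $\sum_lE_{il}\otimes E_{lj}$.
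\end{theorem}

\section{Characterization of irreducible Ulrich bundles in any characteristic}

We begin by restating the list of \cite{CM}. A \emph{tiling} is a pair $(X,Y)$ of subsets of $\NN$ with
\[|X|=a,\qquad|Y|=b,\qquad X+Y=[0,N-1].\]
The tilings are determined in the proof of \cite{CM}, Theorem 3.6 (compare \cite{dB}). Each one comes from a strictly increasing chain of divisors $1=N_0\mid N_1\mid\dots\mid N_\ell=N$. Its two sets are, in some order, the sumsets
\begin{equation}\label{chain}
\Zo=\sum_{i\text{ odd}}D_i,\qquad\Ze=\sum_{i\text{ even}}D_i,
\end{equation}
where $D_i=\{0,N_{i-1},2N_{i-1},\dots,N_i-N_{i-1}\}$ for $1\le i\le\ell$. Both sets are \emph{symmetric}: such a set $Z$ is stable under $z\mapsto\max Z-z$. For $d\ge1$ we put
\[\cE^d_{X,Y}=\Sigma(d+dX\,|\,{-dY}).\]
The bundles $\cE^1_{X,Y}$ are those of Costa and Mir\'o-Roig.

\begin{definition}
Let $Z\subset\NN$ be a finite set containing $0$. A \emph{hole} of $Z$ is an element of $[0,\max Z]\setminus Z$. For $p>0$ we call $Z$ \emph{$p$-admissible} if $Z=p^sZ_0$ for some $s\ge0$ and some $Z_0\subset\NN$ all of whose holes are smaller than $p$. Every $Z$ is $0$-admissible.
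\end{definition}

\begin{example}
On $\Gr(1,5)$ the tilings are
\[(\{0,4\},\{0,1,2,3\}),\quad(\{0,1\},\{0,2,4,6\}),\quad(\{0,2\},\{0,1,4,5\}).\]
Both sets are $2$-admissible in the first two tilings, and both are $5$-admissible in the first and the third. No tiling consists of two $3$-admissible sets. For $p\ge7$ all six sets are $p$-admissible.
\end{example}

The following lemma explains the definition.

\begin{lemma}\label{simple}
Let $(X,Y)$ be a tiling and let $Z=dX$ or $Z=dY$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Hl^0(Z)$ is simple;
\item[(ii)] $Z$ is $p$-admissible;
\item[(iii)] for every ordering $w$ of $Z$ and every $i$, all composition factors of $\Hl^i(w)$ are isomorphic to $L(Z)$.
\end{itemize}
If $p>0$ and $Z\neq\{0\}$, condition (ii) can be tested with the largest $s$ such that $Z\subset p^s\NN$.
\end{lemma}

\begin{proof}
All three conditions hold if $p=0$ or $Z=\{0\}$, so we exclude these cases. Condition (iii) implies (i) because the highest weight of $\Hl^0(Z)$ has multiplicity one.

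(ii) $\Rightarrow$ (iii). By Theorem \ref{modular}(b) it is enough to treat a symmetric set $Z$ whose holes are smaller than $p$. If $z\in Z$ and $z\ge p$, then $z-p\in Z$, since otherwise $\max Z-z+p$ would be a hole. So in each residue class $Z$ consists of the smallest non-negative integers. A set $Z'$ as in Theorem \ref{modular}(a) has the same sum as $Z$ and lies in $\NN$, by dominance. It also has the same number of elements in each class. Hence $Z'=Z$.

(i) $\Rightarrow$ (ii). Write $Z=p^sZ_0$ with $s$ maximal. By Theorem \ref{modular}(b), $\Hl^0(Z_0)$ is simple. Let $D=\max Z_0$ and let $c$ be the least positive element of $Z_0$. By \eqref{chain}, $c$ divides every element of $Z_0$, so $p\nmid c$. Moreover $Z_0/c$ is the set $\Zo$ of some chain.

Suppose first that $c>1$. No two elements of $Z_0$ differ by $p$. So, by Theorem \ref{modular}(c), every difference of two elements which is prime to $p$ is smaller than $p$. In particular $c<p$. If $D\ge p$, then $p\mid D$. Hence $D-c<p$ and $D=p$, which is impossible. Thus $D<p$.

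Now let $c=1$, and suppose that $Z_0$ has a hole $\ge p$. Let $g\ge2$ be the first hole. The last hole is $D-g$, so $p\le D-g$. By \eqref{chain}, $Z_0$ is a union of blocks $[jg,jg+g-1]$, no two of them adjacent. Let $R$ be the set of those $v\in[0,g-1]$ which are congruent modulo $p$ to a hole.

The set $R$ is not empty. If $p\le g$, it contains $g-p$. If $p>g$, then $g\nmid p$, so the interval $[p,p+g-1]\subset[0,D]$ meets two adjacent blocks and contains a hole.

Let $v,v'\in R$. By symmetry $D-v'$ is congruent to a hole, and all holes lie between the elements $v$ and $D-v'$ of $Z_0$. Theorem \ref{modular}(c) therefore forces
\begin{equation}\label{congr}
D\equiv v+v'\pmod p\qquad\text{for all }v,v'\in R.
\end{equation}
Fix $v\in R$ and a hole $h\equiv v$. The holes come in blocks of length $g\ge2$, so $h+\epsilon$ is a hole for some $\epsilon=\pm1$. Then $D-h-\epsilon$ is a hole too, and it is congruent to $v-\epsilon$ because $D\equiv2v$. One of $v-1$, $v+1$ lies in $[0,g-1]$, and hence in $R$. This contradicts \eqref{congr}.
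\end{proof}

\begin{theorem}\label{main}
Let $K$ have characteristic $p\ge0$ and let $d\ge1$. The irreducible invariant bundles on $\Gr(k,n)$ which are Ulrich for $\cO(d)$ are exactly the bundles $\cE^d_{X,Y}$, where $(X,Y)$ is a tiling such that $dX$ and $dY$ are $p$-admissible.

More generally, the bundle attached to an arbitrary nonzero finite-dimensional representation of $\GL_a\times\GL_b$ is Ulrich for $\cO(d)$ if and only if it is a direct sum of bundles of this list.
\end{theorem}

\begin{proof}
Assume that $dX$ and $dY$ are $p$-admissible. Put $x=d+dX$, $y=-dY$ and $\cE=\Sigma(x|y)$. The sets $x$ and $y$ are translates of $dX$ and $dY$, so Lemma \ref{simple} applies to them. In particular $\cE$ is irreducible.

Fix $t\in[1,N]$. The sets $x-dt$ and $y$ have a common element. Choose an ordering $w'$ of $x-dt$ which ends with this element and an ordering $w''$ of $y$ which begins with it. Let $\cL$ be the line bundle of weight $(w',w'')-\delta_m$ on the complete flag variety of $V$. It has degree $-1$ on the fibres of the $\PP^1$-bundle attached to the $a$-th simple root, so it is acyclic.

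Let $f$ be the projection from the flag variety to $G$. By the K\"unneth formula and Lemma \ref{simple}(iii), each $R^jf_*\cL$ has a filtration with all quotients isomorphic to $\cE(-dt)$. Some $R^jf_*\cL$ is nonzero, because $\chi(w')\chi(w'')\ne0$. Take the least such $j$. If $\cE(-dt)$ is not acyclic, take the least $i$ with $\Hl^i(\cE(-dt))\ne0$. Then $\Hl^i(R^jf_*\cL)$ is nonzero and is the corner term of the Leray spectral sequence. It survives, which is a contradiction. So $\cE$ is Ulrich.

For the converse, let $\cE$ be an irreducible Ulrich bundle, with the same highest weight as $\Sigma(x|y)$. Write
\[\operatorname{ch}L(x)=\sum_{x'}u_{x'}\chi(x'),\qquad\operatorname{ch}L(y)=\sum_{y'}v_{y'}\chi(y'),\]
where $x'$ and $y'$ are sets and only nonzero terms are listed. Every $x'$ is dominated by $x$. So it has the same sum as $x$, and a strictly smaller sum of squares unless $x'=x$. The same holds for $y'$. The equivariant Euler characteristic of $\cE(-dt)$ vanishes, that is,
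\begin{equation}\label{euler}
\sum_{x',y'}u_{x'}v_{y'}\,\chi(x'-dt,y')=0\qquad(1\le t\le N).
\end{equation}

Order the multisets of integers of a given cardinality by comparing their sequences of power sums $(\sum z,\sum z^2,\dots)$ lexicographically. This is a total order. It is invariant under translation and strictly compatible with unions. The largest $x'$ and $y'$ are $x$ and $y$. Let $x^-$ and $y^-$ be the smallest ones.

Each of the multisets $(x-dt)\cup y$ and $(x^--dt)\cup y^-$ arises from only one term of \eqref{euler}. Since the characters $\chi$ of distinct sets are linearly independent, both multisets have a repeated entry. This holds for $N$ values of $t$. Hence the $N$ differences $x_i-y_j$ are exactly $d,2d,\dots,Nd$, and so are the differences $x^-_i-y^-_j$. Now
\[\sum_{i,j}(x_i-y_j)^2=b\sum_ix_i^2+a\sum_jy_j^2-2\sum_ix_i\sum_jy_j .\]
Comparing with the same formula for $(x^-,y^-)$ gives $x^-=x$ and $y^-=y$. Thus $\Hl^0(x)$ and $\Hl^0(y)$ are simple, and $\cE=\Sigma(x|y)$. Translate so that $\max y=0$. Then $x=d+dX$ and $y=-dY$ for a tiling $(X,Y)$. By Lemma \ref{simple}, $dX$ and $dY$ are $p$-admissible.

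Finally, let the Ulrich bundle $\cE$ come from an arbitrary representation of $\GL_a\times\GL_b$. Passing to a direct summand, we may assume that the centre acts by a character. This character determines the slope, so all invariant subquotients of $\cE$ have the same slope. By Proposition \ref{CH} the composition factors are Ulrich, so they are in the list. Each of them comes from a module which is both a Weyl module and an induced module. There are no nonsplit extensions between such modules (\cite{J}, II.4.13), so $\cE$ is their direct sum.
\end{proof}

In particular, if $dX$ or $dY$ is not $p$-admissible, then neither the Schur bundle $\cE^d_{X,Y}$ nor the irreducible bundle with the same highest weight is Ulrich. For Schur bundles on $\PP^2$ the criterion can also be read off from Griffith's results on $\SL_3$ \cite{Gri}.

We now express the criterion in terms of the chain of the tiling.

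\begin{corollary}\label{explicit}
Let $p>0$ and $a,b\ge2$. Let $(X,Y)$ be a tiling with chain $N_0\mid\dots\mid N_\ell$, and put
\[\theta=\sum_{2\le i\le\ell,\ i\equiv\ell\ (\mathrm{mod}\ 2)}(N_i-N_{i-1}).\]
Write $d=d'p^e$ with $p\nmid d'$.
\begin{itemize}
\item[(a)] Let $d'=1$. Then $\cE^d_{X,Y}$ is Ulrich for $\cO(d)$ if and only if either
\begin{itemize}
\item[$\bullet$] $p>\theta$; or
\item[$\bullet$] $\ell=2$ and $N_1=cp^s$ with $s\ge1$ and $p\nmid c$, where $c=1$ or $c(N/N_1-1)<p$.
\end{itemize}
\item[(b)] Let $d'>1$. Then $\cE^d_{X,Y}$ is Ulrich for $\cO(d)$ if and only if $p>d'\max(X\cup Y)$.
\end{itemize}
\end{corollary}

\begin{proof}
We may take $d=d'$. We use the following observation. Let $Z$ consist of multiples of an element $c\in Z$ with $c>1$ and $p\nmid c$. Then $Z$ is $p$-admissible if and only if $\max Z<p$. Indeed, its last hole is $\max Z-1$, and $\max Z\ne p$.

(a) If $\ell=2$, then $\Zo$ has no holes and $\Ze=N_1\cdot[0,N/N_1-1]$, so the claim follows. Let $\ell\ge3$. The set $\Zo$ contains $1$, its first hole is $N_1$ and its last hole is $\max\Zo-N_1$. So its admissibility forces $p>N_1$, and the two conditions become
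\[p>\max\Zo-N_1,\qquad p>\max\Ze.\]
If $\ell$ is even, then $\max\Ze=\theta\ge N_{\ell-1}>\max\Zo$. If $\ell$ is odd, then $\max\Zo-N_1=\theta-1$ and $\theta\ge N_{\ell-1}>\max\Ze$; moreover $\theta$ is a multiple of $N_2$, so it is not prime. In both cases the conditions amount to $p>\theta$.

(b) The set $d\Zo$ is $p$-admissible if and only if $p>d\max\Zo$. In that case $p>N_1$, and the observation applies to $d\Ze$ as well.
\end{proof}

\begin{corollary}
Let $p>0$ and $a,b\ge2$, and consider the Pl\"ucker embedding.
\begin{itemize}
\item[(a)] If $p>ab-\min(a,b)$, the irreducible invariant Ulrich bundles are given by the same list as in characteristic zero.
\item[(b)] If $p\le ab/2$, there are at most two of them. If moreover $p\nmid ab$, there are none.
\item[(c)] If $p=2$, one exists if and only if $a$ or $b$ is a power of $2$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\theta\ge N-N_{\ell-1}\ge N/2$. Since $\max X+\max Y=N-1$, we also have $\theta\le\max(X\cup Y)\le N-\min(a,b)$. There are two tilings with $\ell=2$, with $N_1=a$ and $N_1=b$ respectively. Now apply Corollary \ref{explicit}(a).
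\end{proof}

\begin{example}
The six bundles on $\Gr(1,21)$ listed in \cite{CM} have $\theta=20,20,30,32,36,38$. The number of irreducible invariant Ulrich bundles in characteristic $p$ is as follows.
\[\begin{array}{c|cccccccc}
p&2&3&5&7,\dots,19&23,29&31&37&\ge41\\ \hline
\text{number}&1&0&1&0&2&3&5&6
\end{array}\]
\end{example}

\section{Stable invariant Ulrich bundles which are not irreducible}

In this section $p=0$ and the polarization is $\cO(1)$. Until Corollary \ref{dichotomy} we assume that $G$ is neither a projective space nor $\Gr(1,3)$. Replacing $V$ by its dual if necessary, this means
\[2\le a\le b,\qquad b\ge3.\]
We write $V_\nu=\Sigma^\nu V$. For a set $x$ of $a$ integers we put $F(x)=\Sigma^{x-\delta_a}\cQ$. By Bott's theorem,
\begin{equation}\label{bott}
F(x)\text{ is acyclic}\iff x\cap[-b,-1]\ne\emptyset .
\end{equation}
Otherwise $F(x)$ has cohomology only in degree $b\cdot\#\{i:x_i<0\}$. In particular $\Hl^1(F(x))=0$ for all $x$.

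Two lemmas will be used to prove stability. The first says that certain vanishings pass to Ulrich subbundles and quotients.

\begin{lemma}\label{inherit}
Let $0\to\cE'\to\cE\to\cE''\to0$ be an exact sequence of Ulrich bundles on $G$. Let $1\le t\le N$ and $0\le h\le b$. Suppose that $\cE\otimes\Sigma^\kappa\cQ(-t)$ is acyclic for all partitions $\kappa$ with at most $a$ parts and $\kappa_1\le h$. Then the same holds for $\cE'$ and $\cE''$.
\end{lemma}

\begin{proof}
Let $\cF$ be any Ulrich bundle, and let $\cP$ be a direct summand of a tensor product of copies of $\cQ$ and $\cS$. We claim that
\begin{equation}\label{reg}
\Hl^i(\cF\otimes\cP(-j))=0\qquad\text{for }i\ge j\ge1.
\end{equation}
Since $\cO(1)$ is a summand of $\cQ^{\otimes a}$, we may assume that $j=i$ and that $\cP$ is a full tensor product. We use descending induction on $i$ and, for fixed $i$, induction on the number of factors. The cases $i>N$ and $\cP=\cO$ are clear. As $\cS^\vee=\bigwedge^{b-1}\cS(-1)$, the universal sequence places $\Hl^i(\cF\otimes\cP\otimes\cQ(-i))$ between
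\[V\otimes\Hl^i(\cF\otimes\cP(-i))\quad\text{and}\quad\Hl^{i+1}\bigl(\cF\otimes\cP\otimes\textstyle\bigwedge^{b-1}\cS(-i-1)\bigr).\]
Both groups vanish by induction. A factor $\cS$ is handled by the dual sequence. This proves \eqref{reg}.

Let $\kappa'$ be the transpose of $\kappa$. Apply \eqref{reg} to $\cF$ with $\cP=\Sigma^{\kappa'}\cS^\vee\otimes\cO(\kappa'_1)$, and to $\cF^D$ with $\cP=\Sigma^\kappa\cQ^\vee\otimes\cO(\kappa_1)$. Using Serre duality in the second case, we get
\begin{equation}\label{range}
\begin{aligned}
\Hl^i(\cF\otimes\Sigma^{\kappa'}\cS^\vee(-t))&=0\quad\text{for }i\ge t+\kappa'_1,\\
\Hl^i(\cF\otimes\Sigma^\kappa\cQ(-t))&=0\quad\text{for }i<t-\kappa_1.
\end{aligned}
\end{equation}

We now show, by induction on $|\kappa|$, that both bundles in \eqref{range} are acyclic for $\cF=\cE',\cE,\cE''$ and $\kappa_1\le h$. For $\kappa=0$ this is the Ulrich condition. Let $\kappa\ne0$. The Schur complex of $\cS^\vee\to V\otimes\cO$ (\cite{ABW}, Section V.1) is a resolution of $\Sigma^\kappa\cQ$ with $j$-th term
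\[\bigoplus_{\nu\subset\kappa,\ |\nu|=j}\Sigma^{\nu'}\cS^\vee\otimes\Sigma^{\kappa/\nu}V.\]
After tensoring with $\cF(-t)$, all terms but the last are acyclic by induction. Hence, for all $i\in\ZZ$,
\[\Hl^i(\cF\otimes\Sigma^\kappa\cQ(-t))\cong\Hl^{i+|\kappa|}(\cF\otimes\Sigma^{\kappa'}\cS^\vee(-t)).\]
Since $|\kappa|\ge\kappa_1+\kappa'_1-1$, it follows from \eqref{range} that these groups vanish unless $i=t-\kappa_1$. So the long cohomology sequence of $\cE',\cE,\cE''$, tensored with $\Sigma^\kappa\cQ(-t)$, reduces to one short exact sequence. Its middle term is zero, so all three terms are zero.
\end{proof}

\begin{lemma}\label{algebra}
Let $W$ be a finite-dimensional isotypic $\SL(V)$-module. Let $\cA\subset\End W$ be a unital subalgebra which is stable under $\SL(V)$ and on which $\SL(V)$ acts nontrivially. If no nonzero proper $\SL(V)$-submodule of $W$ is stable under $\cA$, then $\cA=\End W$.
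\end{lemma}

\begin{proof}
The subspace $\operatorname{rad}(\cA)W$ is proper and stable under both actions, so $\cA$ is semisimple. The connected group $\SL(V)$ fixes the central idempotents, so $\cA$ is simple. Thus $W=W'\otimes W''$ and $\cA=\End W'$. Since $\SL(V)$ is simply connected, this is a decomposition of $\SL(V)$-modules, and $W'$ is nontrivial. A tensor product of two nontrivial irreducible modules is reducible and contains its Cartan component once, so it is not isotypic. Hence the action on $W''$ is trivial, and the hypothesis gives $\dim W''=1$.
\end{proof}

Our bundles will be kernels of maps between two Schur powers of $\cQ$. Put
\[\lambda=(b-1)\delta_a,\qquad\mu=\lambda-e_1.\]
Thus $\Sigma^\lambda\cQ=F(b\delta_a)$ is one of the Ulrich bundles of \cite{CM}. Let $\pi:V_\mu\otimes V\to V_\lambda$ be the Cartan product. It is the map on global sections of a natural morphism $\Sigma^\mu\cQ\otimes V\to\Sigma^\lambda\cQ$.

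\begin{definition}
A \emph{Kronecker module} is a linear map $\varphi:B\to V\otimes A$, where $A$ and $B$ are finite-dimensional vector spaces. It induces a morphism
\[\psi_\varphi:\Sigma^\mu\cQ\otimes B\to\Sigma^\mu\cQ\otimes V\otimes A\to\Sigma^\lambda\cQ\otimes A.\]
We call $\varphi$ \emph{balanced} if $B\ne0$ and $\Hl^0(\psi_\varphi):V_\mu\otimes B\to V_\lambda\otimes A$ is bijective. In that case we put $\cE_\varphi=(\ker\psi_\varphi)(1)$.
\end{definition}

\begin{lemma}\label{functor}
If $\varphi$ is balanced, then $\psi_\varphi$ is surjective and $\cE_\varphi$ is an Ulrich bundle. The functor $\varphi\mapsto\cE_\varphi$ is exact and fully faithful.
\end{lemma}

\begin{proof}
The morphism $\psi_\varphi$ is surjective because $\Sigma^\lambda\cQ$ is globally generated. It is not injective, because its source and target have different slopes. Both have cohomology only in degree $0$, so $\cE_\varphi(-1)$ is acyclic. By \eqref{bott}, $\Sigma^\mu\cQ(-t)$ and $\Sigma^\lambda\cQ(-t)$ are acyclic for $1\le t\le N-1$. Hence $\cE_\varphi$ is Ulrich. Exactness follows from the snake lemma.

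By Bott's theorem and Pieri's rule, $\Sigma^\mu\cQ$ and $\Sigma^\lambda\cQ$ have only scalar endomorphisms, and
\[\Hom(\Sigma^\mu\cQ,\Sigma^\lambda\cQ)=V,\qquad\Hom(\Sigma^\lambda\cQ,\Sigma^\mu\cQ)=\Ext^1(\Sigma^\lambda\cQ,\Sigma^\mu\cQ)=0.\]
So a morphism $\ker\psi_\varphi\to\ker\psi_{\varphi'}$ is induced by a unique linear map $B\to B'$. This map induces a linear map $A\to A'$, and the two form a morphism $\varphi\to\varphi'$.
\end{proof}

The map in the next lemma moves one box from one Young diagram to another. One-box maps of this kind appear in the work of Ford, Levinson and Sam \cite{FLS}, and we claim no novelty for the lemma. We deduce it from Molev's theorem by the usual fusion identities.

\begin{lemma}\label{box}
The inclusion $\varphi_0:V_\lambda\to V\otimes V_\mu$ is balanced.
\end{lemma}

\begin{proof}
The source and the target of $\Hl^0(\psi_{\varphi_0})$ have the same dimension. Its kernel is
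\[R=(V_\mu\otimes V_\lambda)\cap(\ker\pi\otimes V_\mu)\subset V_\mu\otimes V\otimes V_\mu .\]
Let $\Omega=\sum E_{ij}\otimes E_{ji}$. It acts on $V\otimes V$ as the flip, and on $V_\lambda\subset V\otimes V_\mu$ as the scalar $c=\mu_1$. Number the factors of $V\otimes V_\mu\otimes V\otimes V_\mu$ by $0,1,2,3$, and for $u\in K$ put
\[M(u)=(u+\Omega_{03})(u+c+\Omega_{02})(u+\Omega_{01}).\]
We have $\Omega_{03}\Omega_{02}=\Omega_{02}\Omega_{23}$. Hence $M(u)$ preserves $V\otimes V_\mu\otimes V_\lambda$ and acts there as
\begin{equation}\label{fusion}
(u+c)(u+\Omega_{02}+\Omega_{03})(u+\Omega_{01}).
\end{equation}
We also have $\Omega_{02}\Omega_{01}=\Omega_{12}\Omega_{02}$. With $\pi$ acting on the factors $1,2$, this gives
\[\pi\circ(u+c+\Omega_{02})(u+\Omega_{01})=(u+c)\,\pi\circ(u+\Omega_{01}+\Omega_{02}).\]
So $M(u)$ preserves $V\otimes\ker\pi\otimes V_\mu$ as well. Therefore \eqref{fusion} preserves $V\otimes R$.

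Take $u=0$ and note that $c\ne0$. The matrix entries of \eqref{fusion} with respect to the factor $0$ are then $c$ times the operators $\sum_lE_{il}\otimes E_{lj}$ on $V_\mu\otimes V_\lambda$. So these operators preserve $R$, as does $\mathfrak{gl}(V)$. The highest weight vector is not in $R$. By Theorem \ref{molev}, $R=0$.
\end{proof}

We obtain an invariant Ulrich bundle $\cU=\cE_{\varphi_0}$, given by
\begin{equation}\label{U}
0\to\cU\to\Sigma^\mu\cQ(1)\otimes V_\lambda\to\Sigma^\lambda\cQ(1)\otimes V_\mu\to0 .
\end{equation}

\begin{example}
On $\Gr(1,4)$ we have $\cU=\ker(\cQ\otimes S^2V\to S^2\cQ\otimes V)(1)$. It has rank $15$ and is an extension
\[0\to\cQ\otimes S^2\cS^\vee(1)\to\cU\to\cS^\vee(2)\to0 .\]
Neither end is Ulrich. Both become acyclic after twisting by $\cO(-t)$ for $2\le t\le6$. For $t=1$ the quotient has $\Hl^0=\bigwedge^3V$ and the subbundle has $\Hl^1=\bigwedge^3V$, and these two groups cancel.
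\end{example}

\begin{theorem}\label{stable}
The invariant Ulrich bundle $\cU$ is stable and is not irreducible.
\end{theorem}

\begin{proof}
The bundle $\cU$ contains the nonzero invariant subbundle $\Sigma^\mu\cQ\otimes\Sigma^\lambda\cS^\vee(1)$. For this subbundle $c_1/\rk=|\mu|/a-|\lambda|/b+1$. For $\cU$, as for $\Sigma^\lambda\cQ$, we have $c_1/\rk=|\lambda|/a$. The first number minus the second is $(a-1)\bigl(\frac1a-\frac{a(b-1)}{2b}\bigr)<0$. So the subbundle is proper, and $\cU$ is not irreducible.

By Lemma \ref{functor}, $\End\cU$ is the algebra of those $f\in\End V_\mu$ for which $1\otimes f$ preserves $V_\lambda\subset V\otimes V_\mu$. This is not all of $\End V_\mu$, since otherwise $V_\lambda=V\otimes V_\mu$, which is false as $\mu\ne0$. By Lemma \ref{algebra} and Schur's lemma, $\End\cU=K$.

Suppose that $\cU$ is not stable. Since $\End\cU=K$, it is then not semisimple in the category of Ulrich bundles. So its socle $\cU'$ is an invariant Ulrich subbundle with $0<\rk\cU'<\rk\cU$. We will show that $\rk\cU$ divides $\rk\cU'$.

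\smallskip
\emph{Step 1: vanishings.} Consider the following condition on a bundle $\cF$:
\begin{itemize}
\item[$(*)$] $\cF\otimes\Sigma^\kappa\cQ(-t)$ is acyclic for $t\in\{b+1,2b+1,\dots,(a-1)b+1\}$ and all partitions $\kappa$ with $\kappa_1\le b-1$, and also for $t=N$ and all $\kappa$ with $\kappa_1\le b-2$.
\end{itemize}
The bundles $\Sigma^\mu\cQ(1)$ and $\Sigma^\lambda\cQ(1)$ are of the form $F(x)$ with
\[x=(x_1,(a-2)b+1,\dots,b+1,1),\qquad x_1\in\{N-b,N-b+1\}.\]
The bundle $F(x)\otimes\Sigma^\kappa\cQ$ is a direct sum of bundles $F(x+w)$, where $w$ is a weight of $\Sigma^\kappa K^a$, so that $0\le w_i\le\kappa_1$. In each case of $(*)$, some entry of $x+w-t$ lies in $[-b,-1]$. So both bundles satisfy $(*)$. By \eqref{U} so does $\cU$, and by Lemma \ref{inherit} so does $\cU'$.

\smallskip
\emph{Step 2: the characters of $\cU'$ and $\cU$ are proportional.} Let $z_1,\dots,z_m$ be the characters of a maximal torus on $V$, and let $\FF=\mathbb Q(z_1,\dots,z_m)$. The fixed points of $G$ are indexed by the $a$-element subsets $I\subset[1,m]$. At $I$ the bundle $\cQ$ has the weights $z_I=(z_i)_{i\in I}$. For an invariant bundle $\cF$, let $f_\cF(I)\in\ZZ[z^{\pm1}]$ be the character of the fibre. Let $\omega_\cF$ be the alternating $a$-form on $\FF^m$ whose $I$-th coordinate is
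\[f_\cF(I)\Big/\Bigl(\prod_{i<j\text{ in }I}(z_i-z_j)\prod_{i\in I,\ l\notin I}(1-z_l/z_i)\Bigr).\]
Put $v_j=(z_1^j,\dots,z_m^j)$. By the Atiyah--Bott localization formula and Weyl's character formula, the equivariant Euler characteristic of $\cF\otimes F(y)$ is $\omega_\cF(v_{y_1},\dots,v_{y_a})$.

For $t\in\ZZ$ define a linear form on $\FF^m$ by
\[\alpha_t(w)=\sum_i\frac{w_iz_i^t}{\prod_{l\ne i}(z_i-z_l)}.\]
Lagrange interpolation gives $\alpha_t(v_j)=0$ for $0\le j+t\le m-2$. Any $m$ of the $v_j$ are linearly independent, and so are any $m$ of the $\alpha_t$. Hence $\ker\alpha_t$ is spanned by $v_{-t},\dots,v_{-t+m-2}$, and $\ker\alpha_N\cap\ker\alpha_{N+1}$ is spanned by $v_{-N},\dots,v_{-N+m-3}$.

We have $\Sigma^\kappa\cQ(-t)=F(\kappa+\delta_a-t)$. So, if $\cF$ satisfies $(*)$, the form $\omega_\cF$ restricts to zero on $\ker\alpha_{jb+1}$ for $1\le j\le a-1$, and on $\ker\alpha_N\cap\ker\alpha_{N+1}$. These $a+1$ linear forms are independent. Expanding $\omega_\cF$ in a basis which contains them, we see that it lies in the plane
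\[\alpha_{b+1}\wedge\dots\wedge\alpha_{(a-1)b+1}\wedge(\FF\alpha_N+\FF\alpha_{N+1}).\]
The equivariant Euler characteristic of $\cF(-1)$ is a linear function of $\omega_\cF$. It is not identically zero on this plane, as $\cF=\Sigma^\lambda\cQ(1)$ shows. It vanishes for $\cU$ and for $\cU'$. Hence there is $\gamma\in\FF$ with
\[f_{\cU'}(I)=\gamma f_\cU(I)\qquad\text{for all }I.\]

\smallskip
\emph{Step 3: $\gamma\in\ZZ[z^{\pm1}]$.} By \eqref{U}, $f_\cU(I)$ is a monomial times
\[s_\lambda(z)s_\mu(z_I)-s_\mu(z)s_\lambda(z_I).\]
It suffices to show that no prime $q$ of $\ZZ[z]$ divides all these polynomials. Such a prime would either divide both $s_\lambda(z)$ and $s_\mu(z)$, or divide all the determinants
\[D_{IJ}=s_\lambda(z_I)s_\mu(z_J)-s_\mu(z_I)s_\lambda(z_J).\]

In the first case $q$ is homogeneous of positive degree, since Schur polynomials are primitive. Setting $z_{a+1}=\dots=z_m=0$, we get a nonconstant common factor of $s_\mu(z_1,\dots,z_a)$ and
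\[s_\lambda(z_1,\dots,z_a)=\prod_{i<j}\frac{z_i^b-z_j^b}{z_i-z_j}.\]
By symmetry, the determinant $\det(z_i^{x_j})$ with $x=b\delta_a-e_1$ then vanishes for $z_1=\zeta z_2$, for some $\zeta\ne1$ with $\zeta^b=1$. After this substitution its first two rows differ only in the first column. So it equals $(\zeta^{-1}-1)z_2^{x_1}$ times the Vandermonde determinant of $z_2^b,\dots,z_a^b$, which is not zero.

In the second case, take $I$ and $J$ with $I\setminus J=\{i\}$. As $\mu_1<\lambda_1$, the coefficient of $z_i^{\lambda_1}$ in $D_{IJ}$ is a product of two nonzero Schur polynomials. So $D_{IJ}$ is nonzero and primitive. It involves only the $a+1<m$ variables indexed by $I\cup J$, and each variable is omitted by some such pair. Hence $q$ involves no variable, which contradicts primitivity.

Thus $\gamma\in\ZZ[z^{\pm1}]$ and $\rk\cU'=\gamma(1,\dots,1)\rk\cU$. This contradiction proves that $\cU$ is stable.
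\end{proof}

We now deform multiples of $\cU$ while keeping them invariant.

\begin{theorem}\label{families}
Let $p=0$, and let $\Gr(k,n)$ be neither a projective space nor $\Gr(1,3)$. There is an integer $r_0\ge1$ with the following property. For every $r\ge1$, the moduli space of stable bundles of rank $r_0r$ on $\Gr(k,n)$ contains a locally closed subvariety of dimension at least $2r^2+1$, all of whose points are $\GL(V)$-invariant Ulrich bundles.
\end{theorem}

\begin{proof}
Put $A=V_\mu$ and $B=V_\lambda$. The space $T$ of self-extensions of the Kronecker module $\varphi_0$ is given by the exact sequence of $\GL(V)$-modules
\begin{equation}\label{T}
0\to K\to\End A\oplus\End B\to\Hom(B,V\otimes A)\to T\to0,
\end{equation}
where $(f,g)\mapsto(1\otimes f)\varphi_0-\varphi_0g$. We identify $T$ with a submodule of $\Hom(B,V\otimes A)$. The centre of $\GL(V)$ acts trivially on \eqref{T}. An extension of balanced modules is balanced, so Lemma \ref{functor} gives an injection $T\hookrightarrow\Ext^1(\cU,\cU)$.

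\smallskip
\emph{Step 1: an invariant first order deformation.} Let $\lambda^*$ and $\mu^*$ be the highest weights of $B^\vee$ and $A^\vee$. Since $b\ge3$, the weights $\mu+e_2$ and $\mu-e_1$ are dominant. The module $\Hom(B,V\otimes A)$ contains $\End B\oplus\Hom(B,V_{\mu+e_2})$. The second summand contains $V_\sigma$, where $\sigma=\mu+e_2+\lambda^*$. As $\sigma_m=-\lambda_1<-\mu_1$, the module $V_\sigma$ does not occur in $\End A$. Hence $V_\sigma\subset T$.

The weight $\sigma$ is the sum of the dominant weights
\[\sigma'=e_1+e_2-e_m,\qquad\sigma''=(\mu-e_1)+\mu^*.\]
The weight $e_1$ has multiplicity $m-2\ge3$ in $V_{\sigma'}$. The weight $-e_1$ occurs in $V_{\sigma''}$, because the entries of $\sigma''$ add up to $-1$. Cartan multiplication by a nonzero vector is injective. So the zero weight space of $V_\sigma$ has dimension at least $3$.

Let $W_0$ be an irreducible $\GL(V)$-module whose highest weight is far enough from the walls. The multiplicity of $W_0$ in $W_0\otimes V_\sigma$ is the dimension of that zero weight space. Therefore
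\[h:=\dim(\End W_0\otimes T)^{\SL(V)}\ge\dim(\End W_0\otimes V_\sigma)^{\SL(V)}\ge3 .\]
Choose independent invariants $\eta_1,\eta_2\in\End W_0\otimes V_\sigma$, and nonzero matrices $C_1,C_2$ which generate $\End K^r$. Put
\[W=K^r\otimes W_0,\qquad\xi=C_1\otimes\eta_1+C_2\otimes\eta_2\in(\End W\otimes T)^{\SL(V)}.\]
Let $\cA$ be the unital algebra generated by the image of $\xi:T^\vee\to\End W$. This image is a nontrivial $\SL(V)$-module. A submodule $U\otimes W_0$ is stable under $\cA$ only if $C_1$ and $C_2$ preserve $U$. By Lemma \ref{algebra}, $\cA=\End W$.

\smallskip
\emph{Step 2: stability.} Consider the invariant Kronecker modules
\[\varphi(s)=1_W\otimes\varphi_0+s\xi:\ W\otimes B\to V\otimes W\otimes A.\]
They are balanced for $s$ in an open neighbourhood of $0\in\mathbb A^1$. There the bundles $\cE_{\varphi(s)}$ form a flat family. Its fibre at $0$ is $W\otimes\cU$, and its Kodaira--Spencer class is $\xi\in\End W\otimes\Ext^1(\cU,\cU)$.

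Suppose that no member is stable. Then infinitely many members have a nonzero proper Ulrich quotient of some fixed rank, and hence with a fixed Hilbert polynomial. The relative Quot scheme is proper (\cite{HL}, Section 2.2). So, after a base change $s=\tau^e$, the family has a flat quotient over $K[[\tau]]$ with this Hilbert polynomial. At $\tau=0$ the kernel has the reduced Hilbert polynomial of the stable bundle $\cU$. It is therefore $W'\otimes\cU$ for a subspace $0\ne W'\ne W$.

Modulo $\tau^e$ the family is constant. Near our quotient, the Quot scheme of $W\otimes\cU$ coincides with a Grassmannian of $W$. Indeed, the Grassmannian is a smooth closed subscheme with the same tangent space $\Hom(W',W/W')$. So we can make the quotient constant modulo $\tau^e$, by conjugating with an automorphism of $W[[\tau]]$ which is the identity modulo $\tau$. This does not change $\tau^e\xi$ modulo $\tau^{e+1}$.

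The obstruction to lifting the constant quotient modulo $\tau^{e+1}$ is the image of $\xi$ in
\[\Ext^1(W'\otimes\cU,(W/W')\otimes\cU)=\Hom(W',W/W')\otimes\Ext^1(\cU,\cU).\]
It vanishes, since the quotient lifts. As $T$ injects into $\Ext^1(\cU,\cU)$, the algebra $\cA$ preserves $W'$. This contradicts Step 1.

\smallskip
\emph{Step 3: counting parameters.} Let $P$ be the vector space of $\SL(V)$-equivariant maps $\varphi:W\otimes B\to V\otimes W\otimes A$. Such maps are $\GL(V)$-equivariant. Those for which $\varphi$ is balanced and $\cE_\varphi$ is stable form an open subset $P^\circ$, which is nonempty by Step 2. The corresponding bundles are invariant Ulrich bundles of rank $r_0r$, where $r_0=\dim W_0\cdot\rk\cU$.

An isomorphism between two of these bundles is unique up to a scalar, so it is $\SL(V)$-equivariant. By Lemma \ref{functor}, the isomorphism classes in $P^\circ$ are thus the orbits of
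\[\Gamma=\operatorname{Aut}_{\SL(V)}(W\otimes A)\times\operatorname{Aut}_{\SL(V)}(W\otimes B),\]
and the stabilizers consist of the scalars. Tensoring \eqref{T} with $\End W$ and taking invariants gives $\dim P-\dim\Gamma=hr^2-r^2$. So the image of $P^\circ$ in the moduli space is a constructible set of dimension $(h-1)r^2+1\ge2r^2+1$.
\end{proof}

This settles Problem \ref{problem}(b).

\begin{corollary}\label{dichotomy}
Let $p=0$ and let $\Gr(k,n)$ be any Grassmannian in its Pl\"ucker embedding. The following are equivalent:
\begin{itemize}
\item[(i)] every invariant Ulrich bundle is, as a vector bundle, a direct sum of irreducible invariant Ulrich bundles;
\item[(ii)] every invariant Ulrich bundle is, as a vector bundle, an iterated extension of such bundles;
\item[(iii)] there are only finitely many stable invariant Ulrich bundles;
\item[(iv)] $\Gr(k,n)$ is a projective space or $\Gr(1,3)$.
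\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii). Under (ii), a stable invariant Ulrich bundle belongs to the finite list of Theorem \ref{main}, so (iii) holds. Theorem \ref{families} shows that (iii) implies (iv). Finally, Ulrich bundles on a projective space are trivial, and on the quadric $\Gr(1,3)$ they are direct sums of the spinor bundles $\cQ$ and $\cS$ \cite{Kn}.
\end{proof}

One question remains open. In positive characteristic the list of Theorem \ref{main} can be empty, as it is for $\Gr(1,5)$ with $p=3$ and $d=1$. We do not know whether such a Grassmannian always carries a reducible invariant Ulrich bundle.

\end{document}
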